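\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Rotation distance is hard for brooms and short caterpillars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance between two vertices of the associahedron of a graph $G$ is the rotation distance between two search trees on $G$. It can be computed in polynomial time when $G$ is a complete split graph, and in particular when $G$ is a star. We show that the problem is \NP-complete on split graphs and on complete multipartite graphs, where all the search trees are brooms. It is also \NP-complete on caterpillars whose spine has thirteen vertices, and therefore on trees of bounded vertex cover number. We obtain two complexity dichotomies. On the graphs with no induced copy of a fixed graph $H$, the problem is polynomial if $H$ is an induced subgraph of the three-vertex path and \NP-complete otherwise. On the graphs of treedepth at most $k$, it is polynomial if $k\leq2$ and \NP-complete otherwise.
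\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The \emph{graph associahedron} $\mathcal{A}(G)$ of a connected graph $G$ is a simple polytope whose vertices are the search trees on $G$ and whose edges are the rotations between them \cite{CD06,Dev09,Pos09}. Paths, complete graphs, and stars give rise to the associahedron, the permutohedron, and the stellohedron. The diameter of these polytopes has been determined or estimated for many families of graphs \cite{Ber22,CPV22,MP15,Pou14,STT88}. This article is about the distance between two given vertices. The \emph{rotation distance problem} asks, given a connected graph $G$, two search trees on $G$, and an integer $k$, whether one of the trees can be changed into the other by at most $k$ rotations.

Ito, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, and Okamoto \cite{Ito23} proved that this problem is \NP-complete. Dorfer \cite{Dor26} recently showed that it remains so when $G$ is a path, which settles the question of Culik and Wood on binary trees \cite{CW82}. Hardness results are also known for polymatroids and for simple polytopes \cite{BS26,CS25}. On the positive side, the problem is fixed-parameter tractable with respect to $k$ \cite{CSSV25}, and Cardinal, Pournin, and Valencia-Pabon \cite{CPV24} solved it in polynomial time on \emph{complete split graphs}. These consist of a clique, an independent set, and all the edges between the two. They include the complete graphs and the stars.

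This leaves open the question of what makes the problem tractable, and the theorem of \cite{CPV24} suggests several answers. The search trees on a complete split graph are \emph{brooms}, that is, paths with leaves attached to the end opposite to the root. Complete split graphs have no long induced path. In a star, all the edges are covered by a single vertex. One could hope for a polynomial algorithm whenever the search trees are brooms, or a path is forbidden, or at the very least when a bounded number of vertices cover all the edges. We show that none of these conditions suffices, unless $\textsf{P}=\NP$.

A graph is \emph{$H$-free} when none of its induced subgraphs is isomorphic to $H$. Our first result determines the complexity of the problem for every choice of $H$.

\begin{thm}\label{thm.dichotomy}
If $H$ is an induced subgraph of the three-vertex path, then the rotation distance problem on $H$-free graphs is solvable in polynomial time. For every other graph $H$, it is \NP-complete.
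\end{thm}

The polynomial case is that of the permutohedron, where distances are numbers of inversions. The content of Theorem \ref{thm.dichotomy} is therefore its hardness part, which we derive from the following statement.

\begin{thm}\label{thm.classes}
The rotation distance problem is \NP-complete on
\begin{enumerate}
\item[(i)] complete multipartite graphs,
\item[(ii)] complements of bipartite graphs,
\item[(iii)] split graphs, and
\item[(iv)] stars whose edges are subdivided at most once.
\end{enumerate}
\end{thm}

An induced subgraph of a complete multipartite graph is either connected or edgeless, so all the search trees in case (i) are brooms. Moreover, the complete split graphs are exactly the graphs that are both split and complete multipartite. By (i) and (iii), neither assumption can be dropped from the theorem of \cite{CPV24}. Case (iv) has the following consequences for sparse graphs. Recall that the \emph{treedepth} of a connected graph is the least number of levels of a search tree on it.

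\begin{cor}\label{cor.sparse}
On the graphs of treedepth at most $k$, the rotation distance problem is solvable in polynomial time if $k\leq2$ and \NP-complete if $k\geq3$. It is also \NP-complete on every class that is closed under taking subgraphs and whose connected members have unbounded vertex cover number.
\end{cor}

Among the classes closed under taking subgraphs, this only leaves those where the vertex cover number is bounded. Our last result is that the problem is hard even there, on trees that are described by just five integers.

\begin{thm}\label{thm.caterpillar}
The rotation distance problem is \NP-complete on the caterpillars obtained from a path on thirteen vertices by attaching leaves to its first, third, seventh, eleventh, and last vertices.
\end{thm}

These trees have a vertex cover of size seven. Hence, unless $\textsf{P}=\NP$, there is no algorithm running in time $n^{\varphi(k)}$ on $n$-vertex graphs, for any function $\varphi$, when $k$ is the vertex cover number or a parameter bounded in terms of it, such as the treewidth, the clique-width, or the neighborhood diversity.

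Our strategy is to replace search trees by linear orders and to count how many times each pair of vertices must be exchanged, as is done for brooms in \cite{CPV24}. We also rely on the vertex weights introduced in \cite{Ito23}. They let us force, one scale after another, the structure of a shortest sequence of rotations.

These tools are set up in Section \ref{sec.orders}. In Section \ref{sec.multipartite}, we encode quadratic $0/1$ optimization on a grid into the rotation distance of brooms. Split graphs and subdivided stars are treated in Section \ref{sec.split}, where the proofs of Theorems \ref{thm.dichotomy} and \ref{thm.classes} and of Corollary \ref{cor.sparse} are completed. In Section \ref{sec.shuffle}, we show that a problem on shuffles of two sequences is \NP-hard. We deduce Theorem \ref{thm.caterpillar} from it in Section \ref{sec.caterpillar}.

\section{Search trees, linear orders, and weights}\label{sec.orders}

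Let $G$ be a connected graph. A \emph{search tree} on $G$ is obtained by choosing a vertex $r$ as the root and attaching to it a search tree on each connected component of $G-r$. The \emph{tube} of a vertex is the set made of that vertex and its descendants. If $v$ is a child of $u$, the \emph{rotation} at $uv$ produces the only other search tree whose family of tubes contains all the tubes except that of $v$ \cite{CD06,MP15}.

By an \emph{order} we mean a linear order on the vertices of $G$, listed from top to bottom. An order $\pi$ defines a search tree $T(\pi)$, obtained by always choosing the topmost available vertex as the root. The tube of $v$ in $T(\pi)$ is the component of $v$ in the subgraph induced by $v$ and the vertices below it. The orders that define a given search tree are its linear extensions, in which every vertex is above its descendants. This correspondence is classical, see \cite{PRW08}.

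\begin{defn}
A \emph{swap} exchanges two consecutive vertices $u$ and $v$ of an order. It is \emph{paid} if $G$ has a path between $u$ and $v$ whose interior vertices are all below $u$ and $v$. Otherwise it is \emph{free}. Given positive integer weights $w$ on the vertices, a paid swap costs $w(u)w(v)$ and a free swap costs nothing. We denote by $\dist(\pi_1,\pi_2)$ the least cost of a sequence of swaps from $\pi_1$ to $\pi_2$.
\end{defn}

A swap of two adjacent vertices of $G$ is always paid. Note also that, since $u$ and $v$ are consecutive, any third vertex below one of them is below both. We refer to the positions of the orders along a sequence of swaps as \emph{times}. A pair of vertices is \emph{inverted} if $\pi_1$ and $\pi_2$ disagree on it. To \emph{sort} an order into another is to swap once each pair on which they disagree, and no other pair.

\begin{lem}\label{lem.orders}
If all the weights are equal to $1$, then $\dist(\pi_1,\pi_2)$ is the rotation distance between $T(\pi_1)$ and $T(\pi_2)$.
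\end{lem}

\begin{proof}
Let $u$ be immediately above $v$. Their swap does not affect the tubes of the other vertices. If it is free, then it does not affect those of $u$ and $v$ either. It is paid exactly when $v$ is in the tube of $u$, which means that $v$ is a child of $u$. In that case the tube of $u$ becomes that of $v$, the former tube of $v$ disappears, and the swap performs the rotation at $uv$.

Conversely, any two linear extensions of a search tree are connected by swaps of incomparable vertices, and these are free. Moreover, any vertex is consecutive with its parent in some linear extension. Hence, every sequence of rotations is performed by a sequence of swaps with one paid swap per rotation.
\end{proof}

In particular, rotation distances on an $n$-vertex graph are at most $\binom{n}{2}$, and the rotation distance problem belongs to \NP. The next lemma removes the weights. Ito et al.\ \cite{Ito23} prove it when vertices are replaced by cliques, and we use their averaging argument.

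\begin{lem}\label{lem.weights}
Suppose that $G$ has at least two vertices. Replace each vertex $v$ by a clique or an independent set made of $w(v)$ copies of $v$, where copies of distinct vertices are adjacent when these vertices are. In $\pi_1$ and $\pi_2$, replace $v$ by the same list of its copies, and give weight $1$ to all the copies. Then $\dist(\pi_1,\pi_2)$ is unchanged.
\end{lem}

\begin{proof}
A swap of $u$ and $v$ is simulated by $w(u)w(v)$ swaps between their copies. If the former is free then so are the latter, because a path in the new graph projects to a walk in $G$.

Conversely, consider a sequence of swaps for the new graph. Keep one copy of each vertex, chosen uniformly and independently at random, and erase the others. This gives a sequence for $G$ whose paid swaps were already paid before the erasure. A swap between copies of distinct vertices $u$ and $v$ survives with probability $1/(w(u)w(v))$ and then costs at most $w(u)w(v)$. The expected cost is therefore at most the cost we started from.
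\end{proof}

A clique can be traded for a star whose center is held at the bottom of the order by a leaf of large weight.

\begin{lem}\label{lem.star}
Let $K$ be a non-empty clique of $G$ and let $\omega$ be the total weight of $G$. Remove the edges within $K$. Add a vertex $a$ of weight $1$ adjacent to the vertices of $K$, and a vertex $p$ of weight $\omega^2$ adjacent only to $a$. Append $p$ and then $a$ at the bottom of $\pi_1$ and $\pi_2$. Then $\dist(\pi_1,\pi_2)$ is unchanged.
\end{lem}

\begin{proof}
A sequence of swaps for $G$ has the same cost in the new graph when $p$ and $a$ are left at the bottom. Since sorting costs less than $\omega^2$, a cheapest sequence for the new graph has no paid swap involving $p$. Along it, $a$ remains below $p$. The vertices of $K$ then remain above $p$, as swapping one of them with $p$ would be paid. Hence $a$ is always below $K$, and in any path of $G$ that makes a swap paid, an edge of $K$ can be replaced by a detour through $a$. Erasing $p$ and $a$ thus gives a sequence for $G$ that is not more expensive.
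\end{proof}

In the next two sections, each vertex is \emph{heavy} or \emph{light} and has a positive integer \emph{mass}. The weight of a light vertex is its mass and that of a heavy vertex is $N$ times its mass. The \emph{profile} of a sequence of swaps is the triple $(h_2,h_1,h_0)$, where $h_k$ is the sum of the products of the two masses over the paid swaps that involve exactly $k$ heavy vertices. The cost of the sequence is
$$
h_2N^2+h_1N+h_0\mbox{.}
$$
If $N$ exceeds the entries of the lexicographically least profile, then these entries are the digits of $\dist(\pi_1,\pi_2)$ in base $N$. Our masses will be polynomially bounded and the least profile will be attained by a sequence of polynomial length, so $N$ can be taken polynomial. It will therefore be enough to determine the least profile.

\section{Brooms and quadratic $0/1$ optimization}\label{sec.multipartite}

In \cite{CPV24}, rotation distance on a complete split graph is expressed as the minimum of a quadratic function of $0/1$ variables whose quadratic coefficients are non-positive. We show that complete multipartite graphs allow for both signs. We start from the following variant of a result of Barahona \cite{Bar82}, where all the integers are written in unary.

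\begin{prop}\label{prop.grid}
Given a subgraph $(V,E)$ of the $n\times n$ grid without isolated vertices, signs $\varepsilon_{ij}\in\{-1,1\}$, and integers $\eta_i$, it is \NP-hard to minimize
$$
f(x)=\sum_{ij\in E}\varepsilon_{ij}x_ix_j+\sum_{i\in V}\eta_ix_i
$$
over $\{0,1\}^V$.
\end{prop}

\begin{proof}
Computing the independence number of a planar graph of maximum degree three is \NP-hard \cite{GJ77}, and we may assume that it has no isolated vertex. A subdivision of such a graph can be embedded in polynomial time as a subgraph of a grid of polynomial size \cite{TT89,Val81}. To each subdivided edge $i_0,\ldots,i_k$, associate
$$
\sum_{j=1}^{k-1}x_{i_{j-1}}(1-x_{i_j})+x_{i_{k-1}}x_{i_k}\mbox{,}
$$
whose minimum over the interior variables is $x_{i_0}x_{i_k}$. Sum these expressions and subtract the variables of the original vertices. The result has the required form, and its minimum is the opposite of the independence number.
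\end{proof}

Fix such a function $f$. The vertices of our graph are colored intervals of the real line, and two of them are adjacent when their colors differ. Some of these intervals are single \emph{points}. The points are heavy and the other intervals are light. The order $\pi_1$ lists the intervals by decreasing right endpoint and $\pi_2$ lists them by increasing left endpoint. We say that $u$ is \emph{left of} $v$ when each endpoint of $u$ is smaller than the corresponding endpoint of $v$. In that case, $u$ is below $v$ in $\pi_1$ and above it in $\pi_2$. If $u$ contains $v$, then $u$ is above $v$ in both orders.

Let $\ell=24n$. For a vertex $i=(s,t)$ in $V$, denote
$$
z_i=\ell(s+t)+12(t-s)\mbox{.}
$$
Any two of these numbers differ by at least $24$. We use five kinds of intervals.

\begin{enumerate}
\item[(i)] The \emph{gadget} of $i\in V$ consists of four points $a_i$, $b_i$, $a'_i$, $b'_i$ located at $z_i-11$, $z_i-6$, $z_i+6$, $z_i+11$, with masses $1$, $2$, $2$, $1$. Each of the pairs $\{a_i,a'_i\}$ and $\{b_i,b'_i\}$ has a color of its own.
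\item[(ii)] The \emph{link} of an edge $ij\in E$, where $i=(s,t)$, consists of four \emph{probes} of mass $1$. These are the intervals
$$
\begin{array}{ll}
[z_i-6+k,\,z_j+6+k]\mbox{ for }k\in\{-3,-1,1,3\}&\mbox{if }j=(s+1,t)\mbox{,}\\
{[z_i+6+k,\,z_j-6+k]}\mbox{ for }k\in\{-4,-2,2,4\}&\mbox{if }j=(s,t+1)\mbox{.}
\end{array}
$$
From left to right they are alternately red and blue. The color of the first one will be chosen later.
\item[(iii)] Each probe $p=[l,r]$ has a \emph{shadow} $[l+1/4,r-1/4]$, with a color of its own and a mass $\lambda_p$.
\item[(iv)] Each half-integer between the extreme endpoints of the probes is a point, called a \emph{filler}, with a color of its own.
\item[(v)] A red point $\rho$ lies to the left of everything else and a blue point $\rho'$ to the right of everything else. Both have mass $M$.
\end{enumerate}

All the probes have length $\ell$, and their endpoints are distinct integers not occupied by points. Given two links, all the probes of one are left of all the probes of the other. The only containment between light intervals is that of a shadow in its probe.

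Say that $x\in\{0,1\}^V$ \emph{selects} $a_i$ and $a'_i$ when $x_i=1$, and $b_i$ and $b'_i$ when $x_i=0$. For a red probe $p$, let $\sigma_p(x)$ be the mass of the selected points to the left of $p$. For a blue probe, let it be the mass of the selected points to the right of $p$. The selected mass of a gadget is always $3$. Within the gadget of $i$, the selected mass to the left of the three successive gaps between its points is
$$
x_i\mbox{,}\qquad 2-x_i\mbox{,}\qquad 2+x_i\mbox{.}
$$
As a consequence,
\begin{equation}\label{eq.sigma}
\sigma_p(x)=\kappa_p+1-y_p\mbox{,}
\end{equation}
where $\kappa_p$ is a constant between $0$ and $3|V|$ and $y_p$ is a variable or its complement. In the link of $ij$, the two red probes begin in consecutive gaps of the gadget of $i$, so their values of $y_p$ are $x_i$ and $1-x_i$ in some order. Likewise, those of the two blue probes are $x_j$ and $1-x_j$. We call $p$ \emph{true} if $y_p=1$ and \emph{false} otherwise. Each link has exactly one true probe of each color.

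We now set the masses of the remaining points. Let $\Lambda=3|V|+3$. For an integer $k$, put $X(k)=\Lambda k-\kappa_p$ if $k$ is the right endpoint of a probe $p$, and $X(k)=\Lambda k$ otherwise. Choose the mass of the filler $k+1/2$ so that the points in $[k,k+1)$ have total mass $X(k+1)-X(k)$. As this difference is at least $3$, the mass of the filler is positive. The points contained in a probe $p$ then have total mass $\Lambda\ell-\kappa_p$. Finally, let $M=2\Lambda\ell+1$. By (\ref{eq.sigma}),
\begin{equation}\label{eq.balance}
-M+2(\Lambda\ell-\kappa_p)+2\sigma_p(x)=1-2y_p\mbox{.}
\end{equation}

Denote by $I_k$ the sum of the products of the masses over the inverted pairs with exactly $k$ heavy vertices, and let
\begin{equation}\label{eq.g}
g(x)=I_0-\sum_{\{p,q\}}y_py_q+2\sum_{(p,q)}y_py_q+2\sum_p\lambda_py_p\mbox{.}
\end{equation}
Here, the first sum is over the pairs of probes of the same color and the second over the pairs made of a blue probe $p$ that is left of a red probe $q$.

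\begin{lem}\label{lem.g}
The colors of the probes and polynomially bounded masses $\lambda_p$ can be chosen in polynomial time so that $g-2f$ is constant.
\end{lem}

\begin{proof}
Since each link has one true probe of each color, the first sum in (\ref{eq.g}) is constant. So is the contribution to the second sum of the pairs from distinct links. In the link of $ij$, let $u$ be the value of $y_p$ for the second red probe and $v$ its value for the first blue probe. As functions of $x$, these do not depend on which color comes first. The link contributes $uv$ to the second sum if red comes first, and
$$
v(1-u)+vu+(1-v)u=u+v-uv
$$
if blue comes first. One of these choices gives $x_ix_j$ the coefficient $2\varepsilon_{ij}$ in $g$. Finally, for each $i\in V$ there are probes $p$ and $q$ with $y_p=x_i$ and $y_q=1-x_i$, and we adjust the linear coefficient of $x_i$ using the difference $\lambda_p-\lambda_q$.
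\end{proof}

\begin{lem}\label{lem.broomupper}
For every $x\in\{0,1\}^V$, some sequence of polynomially many swaps from $\pi_1$ to $\pi_2$ has a profile that is entrywise at most
\begin{equation}\label{eq.profile}
\bigl(I_2-2|V|,\ I_1-2|E|,\ g(x)\bigr)\mbox{.}
\end{equation}
\end{lem}

\begin{proof}
Consider the following list of monochromatic groups: first $\rho$ with the true red probes, then the selected pairs from left to right, and last $\rho'$ with the true blue probes. Move each group in turn to the bottom, swapping only members of the group with non-members, and then sort it as in $\pi_2$. The swaps within the group are free. After the last group, sort the whole order into $\pi_2$.

Two vertices of the same group have no paid swap. Any other inverted pair is swapped once, unless both vertices belong to groups and the left one belongs to the later group, in which case it is swapped three times. If $u$ contains $v$, then they are swapped twice when $u$ belongs to a group and never otherwise.

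Hence, each gadget saves $2$ from $I_2$. Compared with $I_1$, a true probe $p$ saves $M$, but it has two additional swaps with each point it contains and with each point counted by $\sigma_p(x)$. By (\ref{eq.balance}), each of the $2|E|$ true probes saves $1$ in total. The pairs of light vertices contribute at most (\ref{eq.g}).
\end{proof}

These sequences cannot be improved upon.

\begin{lem}\label{lem.broomlower}
The profile of any sequence of swaps from $\pi_1$ to $\pi_2$ is lexicographically at least (\ref{eq.profile}) for some $x\in\{0,1\}^V$.
\end{lem}

\begin{proof}
In a free swap, the two vertices have the same color and all the vertices of the other colors are above them. This has the following consequence.
\begin{enumerate}
\item[($*$)] Suppose that $u$ is left of $v$ and has another color. If a free swap involving $v$ precedes a free swap involving $u$, then $u$ and $v$ have at least three paid swaps.
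\end{enumerate}
Indeed, $u$ is successively below, above, below, and above $v$.

The only heavy pairs that can have a free swap are the two monochromatic pairs of each gadget, and each of them saves at most $2$ from $I_2$. If both pairs of the gadget of $i$ have a free swap, then ($*$) applies to $b_i$ and $a'_i$ or to $a_i$ and $b_i$. This adds at least $4$ and cancels both savings. Therefore $h_2\geq I_2-2|V|$, and we may assume that equality holds. Exactly one pair of each gadget then has a free swap, and we let $x$ select these pairs. Moreover, points of different colors are swapped exactly once. By ($*$), their free swaps occur in their order from left to right.

Consider a red probe $p$, and call \emph{excess} its contribution to $h_1-I_1$. If $p$ has no free swap with $\rho$, then its excess is non-negative. It is even positive if $p$ has another free swap, since $p$ must then go below the points it contains. If $p$ has a free swap with $\rho$, then it is swapped at least twice with each point it contains. That free swap precedes those of the selected points, so by ($*$) the probe is swapped at least three times with each selected point to its left. By (\ref{eq.balance}), its excess is at least $1-2y_p$. The same holds for the blue probes, whose free swaps with $\rho'$ follow those of the selected points. The excess of a shadow is non-negative.

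It follows that $h_1\geq I_1-2|E|$, and we may again assume equality. Then every true probe has a free swap with $\rho$ or $\rho'$, and no false probe has a free swap. Hence, each inverted light pair has a paid swap, unless it consists of two true probes of the same color. A true probe has at least two paid swaps with its shadow. Finally, the free swaps of $\rho$ precede those of $\rho'$, so ($*$) applies whenever a true blue probe is left of a true red probe. Summing these contributions yields $h_0\geq g(x)$.
\end{proof}

We can now prove the first half of Theorem \ref{thm.classes}.

\begin{thm}\label{thm.multipartite}
The rotation distance problem is \NP-complete on complete multipartite graphs and on complements of bipartite graphs.
\end{thm}

\begin{proof}
By Lemmas \ref{lem.g}, \ref{lem.broomupper}, and \ref{lem.broomlower}, $\dist(\pi_1,\pi_2)$ is twice the minimum of $f$ plus a known constant. Replacing the vertices by independent sets as in Lemma \ref{lem.weights} leaves the graph complete multipartite. The first assertion follows from Proposition \ref{prop.grid}.

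For the second, add an edge between any two probes of the same color. Both proofs above remain valid, except that two true probes of the same color now contribute $1$ instead of $0$. This removes the first sum from (\ref{eq.g}), which is constant. The vertices $\rho$, $\rho'$, $a'_i$, and $b'_i$, where $i$ ranges over $V$, form a clique and so do all the others. Replacing the vertices by cliques gives the complement of a bipartite graph.
\end{proof}

\section{Split graphs, subdivided stars, and satisfiability}\label{sec.split}

A formula in conjunctive normal form is \emph{monotone} when each clause has only positive literals or only negative literals. Deciding whether such a formula is satisfiable is \NP-complete \cite{Gol78}. We may assume that no clause repeats a variable and that each variable has as many positive as negative occurrences. Indeed, adding the clauses $x\vee y\vee z$ and $\bar{y}\vee\bar{z}$, where $y$ and $z$ are new, creates a positive occurrence of $x$ without affecting satisfiability, and negative occurrences are created likewise. Fix such a formula, with $m$ clauses and $t$ occurrences. Number its variables, and number its clauses starting with the positive ones.

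All the masses in this section are equal to $1$. For each occurrence $o$, our graph has four heavy vertices $a_o$, $a'_o$, $g_o$, $g'_o$ and four light vertices $u_o$, $u'_o$, $v_o$, $v'_o$. There are two more heavy vertices, $s$ and $s'$. The only neighbor of $v_o$ is $u_o$ and the only neighbor of $v'_o$ is $u'_o$. All the vertices other than the $v_o$ and $v'_o$ form a clique $K$.

The order $\pi_1$ consists of $s$, then one \emph{block} for each clause by increasing number, then $s'$ and the $g'_o$, and last the $v'_o$. The block of a clause lists the \emph{couples} $v_og_o$ of its occurrences, followed by their \emph{quadruples} $a'_ou'_oa_ou_o$. Both the couples and the quadruples are listed by decreasing number of the variable.

The order $\pi_2$ consists of $s'$, then one block for each variable by increasing number, then $s$ and the $g_o$, and last the $v_o$. The block of a variable lists the couples $v'_og'_o$ of its occurrences, followed by their quadruples $a_ou_oa'_ou'_o$. The quadruples are listed by decreasing number of the clause. The couples of the negative occurrences come before those of the positive ones, and each kind is listed by increasing number of the clause.

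The following property is immediate from the construction.
\begin{enumerate}
\item[($**$)] Consider two vertices of $K$ in a common block of $\pi_1$ or $\pi_2$, at least one of which belongs to a quadruple. They are inverted, unless they form a pair $\{a_o,u_o\}$ or $\{a'_o,u'_o\}$.
\end{enumerate}

Two occurrences \emph{conflict} in $\pi_k$ if they share a block of $\pi_k$ in which their couples and their quadruples come in the same order. Thus, they conflict in $\pi_1$ when they belong to the same clause, and in $\pi_2$ when they are occurrences of the same variable with opposite signs. Call a pair $(S,S')$ of disjoint sets of occurrences \emph{admissible} if $S$ has no conflict in $\pi_1$ and $S'$ has no conflict in $\pi_2$. Let $\mu$ be the largest value of $|S|+|S'|$ over these pairs.

We always have $|S|\leq m$ and $|S'|\leq t/2$. Equality holds in both exactly when $S'$ consists of the false occurrences under some assignment and $S$ picks a true occurrence in each clause. Hence $\mu=m+t/2$ if and only if the formula is satisfiable. In the next two lemmas, $J_k$ is the number of inverted pairs within $K$ that have exactly $k$ heavy vertices.

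\begin{lem}\label{lem.splitlower}
Every sequence of swaps from $\pi_1$ to $\pi_2$ satisfies $h_2\geq J_2$. If equality holds, then $h_1\geq J_1+4t-\mu$.
\end{lem}

\begin{proof}
The first inequality holds because $K$ is a clique. Assume equality, so that two heavy vertices are swapped at most once.

Consider an occurrence $o$. Let $P$, $Q$, and $R$ be the sets of heavy vertices above $v_o$ in $\pi_1$, above $u_o$ in $\pi_1$, and above $u_o$ in $\pi_2$. The pair $\{u_o,v_o\}$ is inverted. Let $\tau_o$ be the time just before its first swap, and $F$ the set of heavy vertices above it at that time. Until then, $u_o$ is below $v_o$ and all the swaps of $v_o$ with heavy vertices are paid. Hence $u_o$ and $v_o$ contribute to $h_1$ at least
\begin{equation}\label{eq.median}
|F\sd P|+|F\sd Q|+|F\sd R|\mbox{.}
\end{equation}
This sum is minimized only when $F$ consists of the elements that belong to at least two of the sets $P$, $Q$, $R$. It then counts the elements that belong to some but not all of them. Now $P\subset Q$ and, by ($**$), $(Q\cap R)\setminus P=\{a_o\}$. Therefore (\ref{eq.median}) equals $|Q\sd R|+1$ if $F=P\cup\{a_o\}$, and is at least $|Q\sd R|+2$ otherwise.

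Let $S$ be the set of occurrences for which $F=P\cup\{a_o\}$. Define $\tau'_o$ and $S'$ in the same way, using the primed vertices and reading the sequence backwards. Then
$$
h_1\geq J_1+4t-|S|-|S'|\mbox{,}
$$
and it remains to show that $(S,S')$ is admissible. The argument is the usual one for strongly separated sets \cite{LZ98}.

Suppose that $o$ and $r$ belong to $S$ and conflict in $\pi_1$, with $o$ listed first. At time $\tau_o$, the pair $\{g_o,a_o\}$ has been swapped but $\{a_o,a_r\}$ has not. At time $\tau_r$ the opposite holds, which is impossible. By symmetry, $S'$ has no conflict in $\pi_2$. Finally, suppose that $o$ belongs to both $S$ and $S'$. At time $\tau_o$, the pair $\{a_o,a'_o\}$ has been swapped but $\{s,s'\}$ has not. At time $\tau'_o$ the opposite holds, which is again impossible.
\end{proof}

\begin{lem}\label{lem.splitupper}
Some sequence of polynomially many swaps from $\pi_1$ to $\pi_2$ satisfies $h_2=J_2$ and $h_1=J_1+4t-\mu$.
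\end{lem}

\begin{proof}
Let $(S,S')$ be admissible with $|S|+|S'|=\mu$. Call $u_o$ \emph{idle} if $o\notin S$, and $u'_o$ idle if $o\notin S'$. We prepare $\pi_1$ as follows. First move all the idle vertices to the top of their blocks, and move each $v_o$ with $o\notin S$ to the bottom of the order. Then, for each $o\in S$ in the order of the quadruples, move $a_o$ and $u_o$ up to just above $v_o$, and move $v_o$ to the bottom. Prepare $\pi_2$ in the same way, exchanging primed and unprimed symbols. Our sequence prepares $\pi_1$, sorts the result into the prepared $\pi_2$, and undoes the preparation of $\pi_2$.

The vertex $v_o$ descends for free because $u_o$ is above it. As $S$ has no conflict, the couples and the quadruples of its members come in opposite orders within a block. Hence $v_o$ has exactly one paid swap with a heavy vertex if $o\in S$, namely with $a_o$, and none otherwise. The same goes for $v'_o$, and these vertices contribute $\mu$ to $h_1$. A pair $\{a_o,u_o\}$ or $\{a'_o,u'_o\}$ is swapped twice if its light vertex is idle, once in each preparation, and never otherwise. These pairs contribute $2(2t-\mu)$.

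Consider any other pair within $K$ that contains a heavy vertex. If a preparation swaps it, then it does so once, and the pair is inverted by ($**$). It remains to check that the two preparations do not both swap it. Such a pair would share a block in both orders and therefore lie in one quadruple. It is not $\{a_o,a'_o\}$, because $S$ and $S'$ are disjoint. The preparation of $\pi_1$ does not swap $a_o$ with $u'_o$: if $a_o$ is moved, then $o\in S$, so $u'_o$ is idle and already at the top of the block. Likewise, the preparation of $\pi_2$ does not swap $a'_o$ with $u_o$. Thus each of these pairs is swapped once if it is inverted and never otherwise.
\end{proof}

We obtain the second half of Theorem \ref{thm.classes}.

\begin{thm}\label{thm.split}
The rotation distance problem is \NP-complete on split graphs and on stars whose edges are subdivided at most once.
\end{thm}

\begin{proof}
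By Lemmas \ref{lem.splitlower} and \ref{lem.splitupper}, the formula is satisfiable if and only if
$$
\dist(\pi_1,\pi_2)<J_2N^2+(J_1+7t/2-m+1)N\mbox{.}
$$
Replacing the heavy vertices by cliques gives a split graph. Alternatively, apply Lemma \ref{lem.star} to $K$. The result is a star with some edges subdivided once, where all the vertices of weight greater than $1$ are leaves adjacent to the center. It keeps that form when they are replaced by independent sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dichotomy}]
If $H$ is an induced subgraph of the three-vertex path, then the connected $H$-free graphs are complete and it suffices to count inversions.

If $H$ has a cycle, then trees are $H$-free. If $H$ has three pairwise non-adjacent vertices, then complements of bipartite graphs are $H$-free. If $H$ is not complete multipartite, then complete multipartite graphs are $H$-free. In all three cases, Theorem \ref{thm.classes} applies. The remaining graphs $H$ are the acyclic complete multipartite graphs whose parts have at most two vertices, and these are induced subgraphs of the three-vertex path.
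\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.sparse}]
The connected graphs of treedepth at most $2$ are stars, for which the problem is polynomial \cite{CPV24}. The trees of Theorem \ref{thm.split} have treedepth at most $3$.

Now consider a class as in the second assertion. If it contains all the paths, then the problem is \NP-complete by \cite{Dor26}. Otherwise, the depth-first search trees of its connected members have bounded height. The non-leaf vertices of such a tree form a vertex cover, so their number is unbounded. Some vertices therefore have arbitrarily many non-leaf children, and the class contains all the trees of Theorem \ref{thm.split}.
\end{proof}

\section{A shuffling problem}\label{sec.shuffle}

In the above reductions, the graph has a separate piece for each variable. This is no longer possible in Theorem \ref{thm.caterpillar}, where the instance must be encoded in the order of the leaves. We use the following intermediate problem.

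\begin{defn}
An instance of the \emph{shuffling problem} consists of two disjoint sequences $B$ and $C$ of \emph{items} and a list $D$ of \emph{queries}. Each item has a rational \emph{label} and a mass equal to $1$ or $2$. A query is a pair $(s,t)$ of rational \emph{thresholds}. Its \emph{target} consists of the items of $B$ with label at most $s$ and the items of $C$ with label at most $t$.

A \emph{shuffle} is a linear order on $B\cup C$ that restricts to the two given sequences. The \emph{error} of a query is the least mass of the symmetric difference between its target and a prefix of the shuffle. The problem is to minimize the total error of the queries over all the shuffles.
\end{defn}

\begin{thm}\label{thm.shuffle}
The shuffling problem is \NP-hard.
\end{thm}

\begin{proof}
Given a query, let the \emph{charge} of an item be minus its mass if it belongs to the target, and its mass otherwise. The error of the query is the mass of its target plus its \emph{score}, defined as the least total charge of a prefix. We may therefore minimize the sum of the scores.

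Consider a monotone formula on variables $x_1,\ldots,x_n$ with clauses of both signs. By repeating clauses, we can assume that its positive clauses are numbered $1,\ldots,m$ and its negative clauses $-1,\ldots,-m$. Put $r_i(0)=0$ and, for a clause $j$,
$$
r_i(j)=\left\{
\begin{array}{ll}
|j|&\mbox{if }x_i\mbox{ occurs in clause }j\mbox{,}\\
|j|-1&\mbox{otherwise.}
\end{array}
\right.
$$
For $1\leq h\leq m$, the differences
$$
\delta_i^+(h)=r_i(h)-r_i(h-1)\qquad\mbox{and}\qquad\delta_i^-(h)=r_i(-h)-r_i(1-h)
$$
are non-negative integers.

Every threshold will be a clause number or will belong to $[0,1)$. An \emph{$h$-drop} is a pair of items of mass $1$ labeled $h$ and $-m-1$. Its charge is $-2$ if the relevant threshold is at least $h$, and $0$ otherwise. An \emph{$h$-rise} is a pair of items of mass $1$ labeled $m+1$ and $1/2-h$. Its charge is $2$ if the threshold is at most $-h$, and $0$ otherwise.

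The sequence $B$ is a concatenation of segments $B_1,\ldots,B_{3n}$, and $C$ is a concatenation of segments $C_1,\ldots,C_{3n}$. Each of $B_k$ and $C_k$ contains a \emph{key} item labeled $\theta_k=k/(3n+1)$. The segments $B_{3i-1}$ and $C_{3i-1}$ consist of their key alone, which has mass $2$. The other keys have mass $1$ and, for each $h$, their segments further contain
$$
\begin{array}{ll}
\delta_i^+(h)\mbox{ $h$-drops in }B_{3i-2}\mbox{,}\qquad&\delta_i^-(h)\mbox{ $h$-drops in }C_{3i-2}\mbox{,}\\[\smallskipamount]
\delta_i^-(h)\mbox{ $h$-rises in }B_{3i}\mbox{,}&\delta_i^+(h)\mbox{ $h$-rises in }C_{3i}\mbox{.}
\end{array}
$$
Each segment is listed by non-increasing label. For any query, its positive charges thus come before its negative ones. Hence, a prefix that stops strictly inside a segment has a greater charge than the prefix that stops at one of the two ends of that segment.

Call a shuffle \emph{regular} if it is obtained from $B_1C_1B_2C_2\cdots B_{3n}C_{3n}$ by exchanging $B_{3i-1}$ and $C_{3i-1}$ for some values of $i$. Regular shuffles correspond to assignments, where $x_i$ is true when $B_{3i-1}$ comes before $C_{3i-1}$.

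The first queries enforce regularity. For the query $(\theta_k,\theta_l)$, where $\theta_0=0$, the charge of each segment is that of its key. Among the unions of a prefix of $B$ and a prefix of $C$, the only one of least charge is therefore
$$
B_1\cup\cdots\cup B_k\cup C_1\cup\cdots\cup C_l\mbox{.}
$$
We use the queries $(\theta_k,\theta_k)$ for $1\leq k\leq 3n$, and $(\theta_k,\theta_{k-1})$ for those $k$ not congruent to $2$ modulo $3$. They all reach their least possible score if and only if the shuffle is regular. We repeat each of them $2m\omega+1$ times, where $\omega$ is the total mass of the items. Only $2m$ further queries will be added, each with an error between $0$ and $\omega$, so every optimal shuffle is regular.

For each clause $j$, we add the query $(j,-j)$. Writing $r$ for $r_i(j)$, the charges of the segments are as follows.
$$
\begin{array}{c|cccccc}
&B_{3i-2}&C_{3i-2}&B_{3i-1}&C_{3i-1}&B_{3i}&C_{3i}\\
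\hline
j>0&-2r-1&1&-2&2&-1&2r+1\\
j<0&1&-2r-1&2&-2&2r+1&-1
\end{array}
$$
Both rows sum to $0$. Along these six segments of a regular shuffle, the charge of a prefix is at least $-2r-2$. It reaches that value exactly when $j>0$ and $x_i$ is true, or $j<0$ and $x_i$ is false. By the definition of $r_i(j)$, the score of $(j,-j)$ is at least $-2|j|-2$, with equality if and only if the assignment satisfies clause $j$. The formula is thus satisfiable if and only if the least total score is the sum of these known lower bounds over all the queries.
\end{proof}

\section{Rotation distance on short caterpillars}\label{sec.caterpillar}

Throughout this section, $(B,C,D)$ is an instance of the shuffling problem and $\mu$ is its least total error. Informally, each query will be a vertex that pays for passing items of $C$ during the first part of a sequence of swaps, and for passing items of $B$ during the second part. Three \emph{gates} will force these two parts to overlap, and force the items to form a shuffle when they do.

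Let $B'$ and $C'$ be sets of $|B|-1$ and $|C|-1$ new vertices, and denote
$$
X=B\cup B'\cup C\cup C'\cup D\mbox{.}
$$
The vertices of our graph $G$ are those of $X$, six \emph{gate vertices} $y_i$ and $z_i$ for $i=1,2,3$, and ten \emph{control vertices} that form a path
$$
d_1\;\,e_1\;\,f_1\;\,c_1\;\,f_2\;\,e_2\;\,d_3\;\,e_3\;\,f_3\;\,c_3\mbox{.}
$$
We also write $c_2$ for $c_1$ and $d_2$ for $d_3$. The vertices of $C'$ are leaves attached to $d_1$, and those of $B'$ are leaves attached to $c_3$. The other edges are those of the three disjoint cliques
$$
C\cup\{e_1,f_1,y_1,z_1\}\mbox{,}\qquad D\cup\{e_2,f_2,y_2,z_2\}\mbox{,}\qquad B\cup\{e_3,f_3,y_3,z_3\}\mbox{.}
$$

Choose an order $X_1$ on $X$ with the following two properties. The items of $B$ appear as in their sequence, with a vertex of $B'$ between any two consecutive ones. The items of $C$ above a query are exactly those in its target, which is achieved by listing $C\cup D$ according to the labels and the second thresholds. Choose $X_2$ in the same way, with the roles of $B$ and $C$ exchanged. From top to bottom, our two orders are
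$$
\begin{array}{l}
\pi_1=d_1\,d_3\quad X_1\quad y_2\,e_2\,z_2\quad y_3\,e_3\,z_3\,f_3\,c_3\quad y_1\,e_1\,z_1\,f_1\,c_1\,f_2\mbox{,}\\[\smallskipamount]
\pi_2=c_1\,c_3\quad X_2\quad z_2\,f_2\,y_2\quad z_3\,f_3\,y_3\,e_3\,d_3\,e_2\quad z_1\,f_1\,y_1\,e_1\,d_1\mbox{.}
\end{array}
$$

The control vertices have weight $1$ and the queries have weight $N$. The weight of an item is $N^2$ times its mass, and the vertices of $B'\cup C'$ have weight $N^2$. The vertices $y_2$ and $z_2$ have weight $W$, and the four other gate vertices have weight $9W$. To specify $N$ and $W$, let $I$ be the sum of the products of the masses over the inverted pairs contained in $B$ or contained in $C$. We take
$$
N=100|X|^2\mbox{,}\qquad W=(I+1)N^4\mbox{,}\qquad\Omega=163W^2+80W\mbox{.}
$$
The number $\Omega$ will be the cost of the swaps that involve gate vertices. Note that $\mu\leq2|X|^2<N$.

\begin{lem}\label{lem.catupper}
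We have $\dist(\pi_1,\pi_2)<\Omega+IN^4+(\mu+1)N^3$.
\end{lem}

\begin{proof}
Suppose that $d_i\,y_i\,e_i\,z_i\,f_i\,c_i$ are consecutive in an order. Move $d_i$ down to just below $z_i$, swap $e_i$ with $z_i$, swap $y_i$ with $z_i$, move $f_i$ up to just above $y_i$, and move $c_i$ up to just above $z_i$. We call this \emph{operating gate $i$}. The result is $c_i\,z_i\,f_i\,y_i\,e_i\,d_i$. The swap of $d_i$ with $z_i$ is free because $e_i$ is above them, and that of $c_i$ with $y_i$ is free because $f_i$ is above them. Hence, the paid swaps that involve gate vertices are the swap of $y_i$ with $z_i$ and four swaps with control vertices.

Let $X^*$ be an order on $X$ in which $B\cup C$ is an optimal shuffle, the items above each query form a prefix that realizes its error, $B\cup B'$ is ordered as in $X_1$, and $C\cup C'$ as in $X_2$. Starting from $\pi_1$, we proceed as follows.
\begin{enumerate}
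\item Sort $X_1$ into $X^*$.
\item Move $d_1$ down to just above $y_1$, and operate gate $1$.
\item Move $f_2$ up to just below $z_2$, then $c_1$ up to just below $f_2$, and $d_3$ down to just above $y_2$. Operate gate $2$.
\item Move $e_2$ down to just below $c_3$, and operate gate $3$.
\item Move $c_1$ and $c_3$ to the top, and sort $X^*$ into $X_2$.
\end{enumerate}
The resulting order is $\pi_2$.

The vertices $d_1$, $f_2$, $c_1$, and $e_2$ pass $y_3$ and $z_3$ for free because $d_3$ is above them. Similarly, $f_2$ passes $y_1$ and $z_1$ for free because $c_1$ is above them. Apart from operating the gates, the only other swaps that involve gate vertices are those of $d_1$ and $c_3$ with $y_2$ and $z_2$. The total cost for the gate vertices is at most
$$
2(81W^2+36W)+(W^2+4W)+4W=\Omega\mbox{.}
$$

While $d_1$ and $d_3$ are at the top, a swap within $X$ can only be paid if it takes place within $C\cup D$ or within $B\cup B'$. The first sort has no swap of the latter kind. Likewise, the paid swaps of the last sort take place within $B\cup D$. In these two sorts, the paid swaps between two items cost $IN^4$ and those between an item and a query cost $\mu N^3$.

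There remain the swaps between two queries, of cost at most $|X|^2N^2$, those of $d_1$, $d_3$, $c_1$, and $c_3$ with $X$, of cost at most $8|X|N^2$, and fewer than $100$ swaps between control vertices. Together they cost less than $N^3$.
\end{proof}

We now show that every cheap sequence of swaps resembles this one. Below, ``by symmetry'' means reversing time while exchanging $(d_i,e_i,y_i)$ with $(c_{4-i},f_{4-i},z_{4-i})$ and $(B,B')$ with $(C,C')$. This exchanges $\pi_1$ and $\pi_2$, up to the order of their first two vertices and the order of their last two groups, neither of which is used in the arguments.

\begin{lem}\label{lem.gate}
Any sequence of swaps from $\pi_1$ to $\pi_2$ has at least four paid swaps between $\{y_i,z_i\}$ and $\{c_i,d_i,e_i,f_i\}$. Suppose that it has exactly four. Let $\alpha_i$ be the first time when $e_i$ is below $z_i$, and $\beta_i$ the last time when $f_i$ is below $y_i$. Then
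\begin{enumerate}
\item[(i)] $e_i$ is always below $y_i$, and $f_i$ is always below $z_i$,
\item[(ii)] from time $\alpha_i$ on, $d_i$ and $e_i$ are below both $y_i$ and $z_i$,
\item[(iii)] up to time $\beta_i$, $c_i$ and $f_i$ are below both $y_i$ and $z_i$, and
\item[(iv)] $\alpha_i\leq\beta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $i$. The pairs $\{e,z\}$, $\{d,y\}$, and $\{d,z\}$ are inverted, while $e$ is below $y$ in both orders. If $e$ is ever swapped with $y$, then it has at least three paid swaps with $y$ and $z$. Otherwise, every swap of $d$ with $y$ is paid. In both cases there are at least two paid swaps between $\{d,e\}$ and $\{y,z\}$. By symmetry, the same holds for $\{c,f\}$.

Suppose that there are exactly four in total. Then $e$ is never swapped with $y$, the pairs $\{e,z\}$ and $\{d,y\}$ are swapped once, and all the swaps of $d$ with $z$ are free. From time $\alpha$ on, $e$ is below $z$, so $d$ cannot be swapped with $z$ and must already be below it. At time $\alpha$, the vertices $z$ and $e$ are consecutive and hence both below $y$. Thus $d$ is below $y$ at that time, and stays there. This proves (ii) and half of (i). The other half and (iii) follow by symmetry.

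By (i), it is impossible for $e$ to be above $z$ while $f$ is above $y$. Hence the swap of $e$ with $z$ precedes that of $f$ with $y$, which is (iv).
\end{proof}

\begin{lem}\label{lem.times}
Consider a sequence of swaps from $\pi_1$ to $\pi_2$ of cost less than $\Omega+W$. Its swaps that involve gate vertices cost at least $\Omega$. Moreover, there are times $\alpha\leq\beta$ such that the following swaps are paid:
\begin{enumerate}
\item[(i)] those between $C$ and $D$ before $\beta$, and between $B$ and $D$ after $\alpha$,
\item[(ii)] those between $B$ and $C$ after $\alpha$ and before $\beta$, and
\item[(iii)] those between $C$ and $C'$ after $\beta$, and between $B$ and $B'$ before $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The three inverted pairs $\{y_i,z_i\}$ cost at least $163W^2$, and the swaps provided by Lemma \ref{lem.gate} for gates $1$ and $3$ cost $72W$. Less than $9W$ remains. Hence, no other paid swap involves $y_1$, $z_1$, $y_3$, or $z_3$, and the conclusions of Lemma \ref{lem.gate} hold for these two gates.

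Up to time $\beta_1$, the vertices $e_1$, $f_1$, and $c_1$ are below $y_1$. So is $f_2$: it starts below $y_1$, and their swap would be paid because of the path through $c_1$ and $f_1$. In turn, $y_2$ and $z_2$ remain above $y_1$ up to time $\beta_1$, because of the path through $f_2$, $c_1$, and $f_1$. Since $\alpha_1\leq\beta_1$, the vertex $d_1$ is below $y_1$ at time $\beta_1$. It has therefore been swapped with both $y_2$ and $z_2$. These swaps are paid because of the path through $e_1$, $f_1$, $c_1$, and $f_2$. By symmetry, $c_3$ also has paid swaps with $y_2$ and $z_2$.

Together with the swaps provided by Lemma \ref{lem.gate} for gate $2$, we have accounted for a cost of $\Omega$. Less than $W$ remains, so the conclusions of Lemma \ref{lem.gate} hold for gate $2$ as well, and no vertex of $X$ has a paid swap with a gate vertex. In particular, $C$ is always above $y_1$ and $z_1$, and hence above $e_1$ and $f_1$.

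Let $\alpha=\alpha_2$ and $\beta=\beta_2$. Up to time $\beta$, the vertices $c_1$ and $f_2$ are below $y_2$. A swap between $y_2$ and an item of $C$ would then be paid, because of the path through $f_2$, $c_1$, and $f_1$. Hence $C$ remains above $y_2$, and above $f_1$, $c_1$, and $f_2$, up to time $\beta$. By symmetry, $B$ is above $e_3$, $d_3$, and $e_2$ from time $\alpha$ on. This proves (i) and (ii).

We have seen that $f_2$ is below $y_2$ at time $\beta_1$, so $\alpha_1\leq\beta_1\leq\beta$. From time $\beta$ on, $d_1$ and $e_1$ are therefore below $y_1$ and hence below $C$. This proves the first half of (iii), and the second half follows by symmetry.
\end{proof}

\begin{lem}\label{lem.catlower}
We have $\dist(\pi_1,\pi_2)\geq\Omega+IN^4+\mu N^3$.
\end{lem}

\begin{proof}
Consider a cheapest sequence. By Lemma \ref{lem.catupper}, it costs less than $\Omega+W$, so Lemma \ref{lem.times} applies. The swaps that involve gate vertices cost at least $\Omega$, and those within $B$ or within $C$ cost at least $IN^4$. Less than $N^4$ remains, which excludes all the swaps listed in (ii) and (iii) of Lemma \ref{lem.times}. As the vertices of $B'$ separate the items of $B$ in $\pi_1$, these items appear at time $\alpha$ as in their sequence. The same holds for $C$ at time $\beta$.

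Restrict the orders to $B\cup C$ and cut them into maximal \emph{runs} of consecutive items from the same sequence. Between times $\alpha$ and $\beta$, no item of $B$ is swapped with an item of $C$. The runs, as sets, and their order therefore do not change during that period. Arranging each run as in its sequence yields a shuffle $L$.

Fix a query $q$, and let $F_\tau$ be the set of items above $q$ at time $\tau$. We claim that $F_\tau$ is a prefix of $L$ for some $\tau$ with $\alpha\leq\tau\leq\beta$. If $F_\alpha$ is not a prefix, then $q$ lies strictly inside a run of $C$ at time $\alpha$, because the runs of $B$ are then arranged as in $L$. Likewise, if $F_\beta$ is not a prefix, then $q$ lies strictly inside a run of $B$ at time $\beta$. A swap changes $|F_\tau|$ by at most $1$. Hence, if neither set is a prefix, then $q$ lies between two runs at some intermediate time, and the claim follows.

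Consider an item in the symmetric difference of this set $F_\tau$ and the target of $q$. If it belongs to $C$, then by the choice of $X_1$ it is swapped with $q$ before time $\tau$. If it belongs to $B$, then by the choice of $X_2$ it is swapped with $q$ after time $\tau$. All these swaps are paid by Lemma \ref{lem.times}(i), and they cost at least $N^3$ times the error of $q$ in $L$. Summing over the queries gives at least $\mu N^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.caterpillar}]
By Lemmas \ref{lem.catupper} and \ref{lem.catlower}, $\mu$ is at most an integer $k$ if and only if
$$
\dist(\pi_1,\pi_2)<\Omega+IN^4+(k+1)N^3\mbox{.}
$$
By Theorem \ref{thm.shuffle}, this is \NP-hard to decide. Apply Lemma \ref{lem.star} to each of the three cliques in turn. The weights remain polynomially bounded. Each edge $e_if_i$ is subdivided by a new vertex of weight $1$, so the control path becomes a path on thirteen vertices of weight $1$. Every other vertex is now a leaf attached to an end of that path or to one of the three new vertices, which are its third, seventh, and eleventh. Replacing these leaves by independent sets as in Lemma \ref{lem.weights} gives a caterpillar of the required form, and Lemma \ref{lem.orders} completes the proof.
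\end{proof}

\begin{rem}
The vertices in odd positions along the path cover all the edges of the caterpillar. The rotation distance problem is thus polynomial for vertex cover number $1$ and \NP-complete for vertex cover number $7$. We do not know where the transition occurs. Our reductions do not settle the case of complete bipartite graphs either, since the one in Section \ref{sec.multipartite} uses an unbounded number of parts.
\end{rem}

\end{document}
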